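\documentclass[aps,prd,twocolumn,nofootinbib,eqsecnum,10pt,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}

\newcommand{\ri}{r_{\mathrm{in}}}\newcommand{\rt}{r_t}
\newcommand{\Mb}{M_{\bullet}}\newcommand{\Mt}{M_{\mathrm{tot}}}
\newcommand{\Me}{M_{\mathrm{ext}}}\newcommand{\gs}{\gamma_{\mathrm{sp}}}
\newcommand{\DD}{\mathcal D}\newcommand{\RR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Collective Instability and a Sharp Density Bound\\
for Einstein-Cluster Spikes around a Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a collective-stability bound for a finite Einstein cluster around a static black hole. Einstein's equations are linearized together with the geodesic equations of the constituents, with no fluid closure or weak-field expansion. In terms of the enclosed mass $m(r)$, the bound is $r\geq6m$ and $m'\leq6m^2/[r(r+2m)]$ throughout the matter. If it fails at any radius, there is an exact linearized solution, confined to a bounded radial interval, in which a gauge-invariant quantity grows exponentially. If it holds, no monopole or dipole perturbation grows exponentially, and the local frequencies of every multipole are real. We obtain the dipole growth rate in closed form. Integrating the bound shows that a stable system has a total mass below $3\sqrt3$ times that of the hole, and that every finite Einstein cluster without a central mass is unstable. For the smoothly truncated spike of Hassanabadi and Zare, we find the limiting spike mass and show that all four of their tabulated configurations are unstable, although their individual orbits are stable. The bound does not exclude isolated global modes of quadrupole or higher order.
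\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dark matter concentrated near a massive black hole can affect stellar orbits, light propagation, and gravitational waves. Slow growth of the hole provides one route to such a spike~\cite{Gondolo1999,Sadeghian2013}. Its gravitational field is often modeled by an Einstein cluster, a collisionless system of randomly oriented circular orbits~\cite{Einstein1939,Cardoso2022,Maeda2025}. The construction turns a prescribed density into an exact static spacetime, but it does not show that this spacetime survives a small disturbance.

Hassanabadi and Zare~\cite{HZ2026} recently constructed a finite spike of this type with two smooth edges. Their sufficient bound on the density amplitude secures the energy conditions, the radial stability of each constituent orbit, and the mode stability of a test scalar field. These properties all refer to the fixed background. Stability under coupled perturbations of matter and metric is left open there, as it is in Ref.~\cite{Maeda2025}.

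For spherical perturbations, the relevant condition is the classical inequality $r>6m(r)$~\cite{Gilbert1954,Gair2001}. Small collisionless shells with regular distribution functions have also been shown to be stable within spherical symmetry~\cite{Gunther2022}. Nonradial studies usually replace the cluster by an anisotropic fluid. B\"ohmer and Harko inferred stability from a Newtonian quadrupole calculation of this kind~\cite{Bohmer2007}. Relativistic fluid treatments~\cite{Speeney2024,Rotating2026} require a closure that the particle model does not supply.

Kinetic calculations give reason for caution. Newtonian spheres of circular orbits have a well-developed perturbation theory~\cite{Fridman1984}, and nearly Keplerian spherical clusters are at worst neutral to slow dipole disturbances in the settings of Refs.~\cite{Tremaine2005,Polyachenko2007}. However, Tremaine found numerically that relativistic precession can cause a dipole instability in an orbit-averaged cluster with a single semimajor axis~\cite{Tremaine2020}. The closest relativistic work is that of Pal~\cite{Pal2026}, who derived the static axial tidal response of an Einstein cluster. A quasistatic, frozen-coefficient argument there indicates a quadrupole instability in a narrow band next to the radius where periapsis precession reverses. That paper explicitly leaves the full problem, with its boundary conditions, unsolved.

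Here we solve the full linear stability problem for the monopole and dipole, and the local problem for every multipole. One inequality on the density, together with $r\geq6m$, decides both. The dipole instability is a relativistic counterpart of the one seen by Tremaine, and its threshold coincides with one edge of Pal's band. We prove that it persists at every density above this threshold and that it is realized by exact solutions satisfying all constraints and boundary conditions. This leads to a mass limit that is independent of the density profile.

Section~\ref{sec:model} specifies the equilibrium and states the result. Sections~\ref{sec:linear} and~\ref{sec:local} derive the perturbation equations and their local spectrum. Section~\ref{sec:growth} constructs the growing solutions, and Sec.~\ref{sec:converse} proves the converse. Section~\ref{sec:mass} treats the mass limit and the truncated spike. We set $G=c=1$ and use the signature $(-,+,+,+)$.

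\section{Equilibrium cluster and collective-stability bound}\label{sec:model}

The equilibrium metric and field equations are~\cite{Maeda2025,HZ2026}
\begin{gather}
ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\\
B=1-\frac{2m}{r},\quad m'=4\pi r^2\rho,\quad \frac{A'}{A}=\frac{2m}{r(r-2m)},
\end{gather}
with $A(\infty)=1$. We take $\rho$ to be smooth on $[\ri,\rt]$, positive in its interior, and zero elsewhere. It may vanish or jump at the edges. The mass is $\Mb>0$ in the inner vacuum gap and $\Mt=\Mb+\Me$ in the outer vacuum. We assume $r>3m$ on $[\ri,\rt]$, so that the circular orbits are timelike.

Define the compactness and logarithmic mass slope by
\begin{equation}
\mu=\frac mr,\qquad q=\frac{rm'}{m}.
\end{equation}
The local orbital speed, Lorentz factor, and coordinate angular frequency obey
\begin{equation}\label{eq:orbit}
v^2=\frac{\mu}{1-2\mu},\quad \Gamma^2=\frac{1-2\mu}{1-3\mu},\quad
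\Omega^2=\frac{Av^2}{r^2}.
\end{equation}
A constituent has an angular position $\bm n$ and a direction of motion $\bm e$, which are orthogonal Euclidean unit vectors. The stress tensor is $T^{\alpha\beta}=\varrho\av{u^\alpha u^\beta}$, where $\varrho=\rho/\Gamma^2$ and the brackets average over $\bm e$ at fixed $\bm n$.

A perturbation displaces each worldline at fixed rest mass. The new worldlines are geodesics of the perturbed metric and act as its source. This is the Lagrangian form of the linearized Einstein--Vlasov system. We call a solution regular if it is smooth within each of the three regions, up to the edges, and satisfies the equations across the edges as distributions.

The bound to be established is
\begin{equation}\label{eq:bound}
r\geq6m(r),\qquad m'(r)\leq\frac{6m(r)^2}{r[r+2m(r)]},
\end{equation}
for $\ri<r<\rt$. Its second inequality is equivalent to $\Delta\leq0$, where
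\begin{equation}\label{eq:Delta}
\Delta=q(1+2\mu)-6\mu .
\end{equation}
Where $\Delta>0$, define a rate $\sigma(r)>0$ by
\begin{equation}\label{eq:sigma}
\frac{2\sigma^2}{\Omega^2}=\sqrt{(4+\Delta-6\mu)^2+24\mu\Delta}-(4+\Delta-6\mu),
\end{equation}
and set $\sigma=0$ elsewhere. With $\ell$ denoting the multipole order, we prove three statements.

\emph{(i) Instability.} If $\Delta(r_1)>0$ at an interior radius, there is a regular polar $\ell=1$ solution that vanishes outside a fixed bounded radial interval. It has a gauge-invariant amplitude $\Theta(t,r)$ such that, for every $0<\sigma_0<\sigma(r_1)$,
\begin{equation}\label{eq:growth}
\limsup_{t\to\infty}e^{-\sigma_0t}|\Theta(t,r)|=\infty
\end{equation}
on an open interval of radii. If $r_1<6m(r_1)$, the same holds for $\ell=0$, with $\Omega\sqrt{6\mu-1}$ in place of $\sigma$.

\emph{(ii) Converse.} Suppose $r\geq6m$ throughout the matter, and let $\sigma_*=\max\sigma(r)$. In a suitable gauge, every regular solution with $\ell\leq1$ is $O(e^{(\sigma_*+\epsilon)t})$ for every $\epsilon>0$, uniformly on $[\ri,\rt]$. Under Eq.~\eqref{eq:bound}, $\sigma_*=0$.

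\emph{(iii) All multipoles.} The local frequencies, defined in Sec.~\ref{sec:local}, are real for all $\ell$ and both parities if and only if Eq.~\eqref{eq:bound} holds.

We use one standard result of black hole perturbation theory~\cite{Zerilli1970,Sarbach2001}. On a radial interval outside the horizon, a vacuum perturbation of Schwarzschild with $\ell\leq1$ is pure gauge, apart from a constant change of mass for $\ell=0$ or of angular momentum for axial $\ell=1$.

\section{Linearized geodesic and Einstein equations}\label{sec:linear}

\subsection{Radial Gaussian gauge and particle motion}

Let $x$ be proper radial distance, $dx=dr/\sqrt B$. We use the gauge
\begin{equation}\label{eq:gauge}
ds^2=dx^2+(\gamma_{ab}+h_{ab})\,dy^ady^b,\quad y^a=(t,\theta,\varphi).
\end{equation}
Indices $a,b,\ldots$ are moved with the background metric $\gamma_{ab}$, and $I,J$ are angular indices. The connection $\nabla$ of $\gamma_{ab}$ does not depend on $x$. The extrinsic curvature $K_{ab}=\frac12\partial_x\gamma_{ab}$ has trace $K$ and satisfies
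\begin{equation}
K^t{}_t=v^2b,\quad K^I{}_J=b\,\delta^I_J,\quad \nabla_cK_{ab}=0,
\end{equation}
where $b=\sqrt B/r$. Its perturbation is $k_{ab}=\frac12\partial_xh_{ab}$.

Let $X$ generate great-circle motion, so that $X\bm n=\bm e$ and $X\bm e=-\bm n$. The covariant derivative along an unperturbed orbit is $\DD=u^a\nabla_a$. On scalars, and on components in a frame parallel along the orbit,
\begin{equation}
\DD=u^t(\partial_t+\Omega X),\qquad u^t=\Gamma/\sqrt A .
\end{equation}
The background velocity obeys
\begin{equation}\label{eq:Kids}
\begin{gathered}
K_{ab}u^au^b=0,\qquad K_{ac}K^c{}_bu^au^b=v^2b^2,\\
(\partial_xK_{ab})u^au^b=2v^2b^2-\Gamma^2b\,\partial_x(v^2),
\end{gathered}
\end{equation}
and Eq.~\eqref{eq:orbit} gives $b\,\partial_x(v^2)=v^2(q-1)/r^2$.

In a metric of the form~\eqref{eq:gauge}, geodesics satisfy $\ddot x=K_{ab}\dot y^a\dot y^b$ and $\dot y^b\nabla_b\dot y^a=-2K^a{}_b\dot y^b\dot x$, with the full $K_{ab}$ and $\nabla$. Write the displacement at equal proper time as $\delta x=\xi$ and $\delta y^a=\zeta^a$. Both are functions of $(t,x,\bm n,\bm e)$. The tangential equation linearizes to
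\begin{subequations}\label{eq:tangential}
\begin{align}
\DD\zeta^a&=p^a-2K^a{}_bu^b\xi,\label{eq:zeta}\\
\DD p^a&=-(u^t\Omega)^2\zeta_\perp^a-\DD(h^a{}_bu^b)
+\tfrac12u^bu^c\nabla^ah_{bc}.\label{eq:p}
\end{align}
\end{subequations}
The first line defines $p^a$. The vector $\zeta^a_\perp$ is the part of $\zeta^a$ normal to the orbital plane, and its term comes from the curvature of the sphere. The radial equation gives
\begin{equation}
\DD^2\xi=(\partial_xK_{ab})u^au^b\xi+2K_{ab}u^a\DD\zeta^b+k_{ab}u^au^b.
\end{equation}
Using Eqs.~\eqref{eq:Kids} and~\eqref{eq:zeta}, this becomes
\begin{equation}\label{eq:radial}
\begin{aligned}
&\DD^2\xi+(u^t\Omega)^2(1-6\mu+q)\xi\\
&\qquad=k_{ab}u^au^b+2K_{ab}u^ap^b.
\end{aligned}
\end{equation}
The factor $1-6\mu+q$ is the squared ratio of epicyclic to orbital frequency. Its positivity is the single-orbit condition $r^2m'+rm-6m^2>0$ of Refs.~\cite{Maeda2025,HZ2026}.

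The perturbed velocity is normalized if
\begin{equation}\label{eq:norm}
2u_ap^a+h_{ab}u^au^b=0 .
\end{equation}
By Eq.~\eqref{eq:p}, $\DD$ annihilates the left-hand side.

\subsection{Stress tensor and radial field equations}

For a test tensor $\phi_{\alpha\beta}$, the integral of $\sqrt{-g}\,T^{\alpha\beta}\phi_{\alpha\beta}$ is the mass-weighted sum of $\int\phi_{\alpha\beta}u^\alpha u^\beta d\tau$ over worldlines. Varying the worldlines and integrating by parts gives
\begin{equation}\label{eq:dT}
\begin{gathered}
\delta T^{xx}=0,\qquad \delta T^{xa}=\varrho\av{u^a\DD\xi},\\
\delta T^{ab}=-\partial_xQ^{ab}+\tau^{ab},\qquad Q^{ab}=\varrho\av{u^au^b\xi},
\end{gathered}
\end{equation}
where
\begin{equation}
\begin{aligned}
\tau^{ab}={}&2\varrho\av{u^{(a}\DD\zeta^{b)}}-\varrho\nabla_c\av{u^au^b\zeta^c}\\
&-KQ^{ab}-\tfrac12h^c{}_cT^{ab}.
\end{aligned}
\end{equation}
Only $Q^{ab}$ is differentiated radially.

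Let $\RR_{ab}$ be the Ricci tensor of a surface of constant $x$, and put $E_{abcd}=\gamma_{ac}\gamma_{bd}-\frac12\gamma_{ab}\gamma_{cd}$. Through first order, the tangential components of the trace-reversed Einstein equations are
\begin{equation}\label{eq:Ricci}
\partial_xK_{ab}=\RR_{ab}+2K_{ac}K^c{}_b-KK_{ab}-8\pi E_{abcd}T^{cd}.
\end{equation}
We remove $\partial_xQ^{ab}$ from their linearization by introducing
\begin{equation}\label{eq:Pi}
\Pi_{ab}=k_{ab}-8\pi E_{abcd}Q^{cd}.
\end{equation}
The result is
\begin{subequations}\label{eq:field}
\begin{align}
\partial_xh_{ab}={}&2\Pi_{ab}+16\pi E_{abcd}Q^{cd},\\
\partial_x\Pi_{ab}={}&\delta\big(\RR_{ab}+2K_{ac}K^c{}_b-KK_{ab}\big)\nonumber\\
&-8\pi\big[(\delta E_{abcd})T^{cd}+E_{abcd}\tau^{cd}\nonumber\\
&\qquad\quad+(\partial_xE_{abcd})Q^{cd}\big].
\end{align}
\end{subequations}
Once $k_{ab}$ is eliminated with Eq.~\eqref{eq:Pi}, the right-hand sides contain no radial derivative of an unknown or of $\rho$. The pair $Y=(h_{ab},\Pi_{ab})$ is therefore continuous at both edges.

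The remaining Einstein equations are the linearizations of the Gauss and Codazzi constraints,
\begin{subequations}\label{eq:constraints}
\begin{align}
\tfrac12(K^2-K_{ab}K^{ab}-\RR)-8\pi T_{xx}&=0,\label{eq:gauss}\\
\nabla_bK^b{}_a-\nabla_aK-8\pi T_{xa}&=0.\label{eq:codazzi}
\end{align}
\end{subequations}
Denote the linearized left-hand sides by $c$ and $c_a$. Their dependence on $\xi$ cancels, because $K_{ab}Q^{ab}=0$ and $\nabla_bQ^{ab}=\delta T^{xa}$. Thus $c$ and $c_a$ depend only on $Y$ and its tangential derivatives, and they are also continuous at the edges.

\subsection{Collective restoring force}

Equation~\eqref{eq:Pi} splits the radial force into two parts:
\begin{equation}
k_{ab}u^au^b=\Pi_{ab}u^au^b
+8\pi\varrho\big\langle[(u\cdot\tilde u)^2-\tfrac12]\,\tilde\xi\big\rangle .
\end{equation}
Tildes label the particles at the same point over which the average is taken. If $\chi$ is the angle between $\bm e$ and $\tilde{\bm e}$, then $u\cdot\tilde u=-\Gamma^2(1-v^2\cos\chi)$. Substitution of Eq.~\eqref{eq:orbit} yields
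\begin{gather}
8\pi\varrho\,[(u\cdot\tilde u)^2-\tfrac12]=(u^t\Omega)^2q\,g(\chi),\\
g(\chi)=1-4\mu\cos\chi+\frac{\mu^2}{1-2\mu}\cos2\chi .
\end{gather}
The radial equation therefore takes the exact form
\begin{equation}\label{eq:master}
\big[(\partial_t+\Omega X)^2+\Omega^2W\big]\xi
=\frac{\Pi_{ab}u^au^b+2K_{ab}u^ap^b}{(u^t)^2},
\end{equation}
with
\begin{equation}
W\xi=(1-6\mu+q)\xi-q\av{g(\chi)\tilde\xi}.
\end{equation}

The operator $W$ is self-adjoint. It is diagonal in Fourier harmonics of the direction $\bm e$ about $\bm n$, and on the harmonics of order $\pm s$ its eigenvalue is
\begin{equation}\label{eq:ws}
\begin{aligned}
w_0&=1-6\mu,\qquad w_1=1+\Delta,\\
w_2&=1-6\mu+q-\frac{q\mu^2}{2(1-2\mu)},\\
w_s&=1-6\mu+q\qquad(s\geq3).
\end{aligned}
\end{equation}
For $0<\mu<1/3$ these satisfy $w_0\leq w_s\leq w_1$. Hence Eq.~\eqref{eq:bound} is exactly the operator inequality
\begin{equation}\label{eq:W01}
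0\leq W\leq1 .
\end{equation}

\section{Local frequencies for all multipoles}\label{sec:local}

All the equations commute with rotations and inversion. For fixed $\ell$ and azimuthal index, the functions of $(\bm n,\bm e)$ form a space of dimension $2\ell+1$, spanned by Wigner functions. On it $X=iL$, where $L$ is a spin-$\ell$ generator with simple eigenvalues $j=-\ell,\ldots,\ell$. Inversion acts as $e^{\pi X}=(-1)^j$ and commutes with $W$. Within each parity sector, the eigenvalues of $L$ are consequently spaced by two.

Replace $\partial_t$ by a complex number $\lambda$. Given $Y$ at one radius, the particle equations become algebraic and can be solved in order. The components of $p^a$ with no part normal to the orbital plane require the inverse of $\lambda+\Omega X$. The normal components of $\zeta^a$ and $p^a$ require the inverse of $(\lambda+\Omega X)^2+\Omega^2$. Equation~\eqref{eq:master} then gives $\xi$ through the inverse of
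\begin{equation}\label{eq:P}
P(\lambda,r)=(\lambda+\Omega X)^2+\Omega^2W,
\end{equation}
and Eq.~\eqref{eq:zeta} gives the rest of $\zeta^a$.

We define the local spectrum $\mathcal S_\ell$ as the compact set of $\lambda$ for which one of these three matrices is singular somewhere in $[\ri,\rt]$. The local frequencies are the corresponding values of $i\lambda$. Outside $\mathcal S_\ell$, Eq.~\eqref{eq:field} is a nonsingular linear ordinary differential equation for $Y$, with coefficients holomorphic in $\lambda$. The first two matrices are singular only for $\lambda\in i\Omega\mathbb Z$, so a nonreal frequency must come from $\det P=0$.

To locate those roots, set $\lambda=-i\Omega z$ and consider
\begin{equation}
F(z)=(z-L)^2-W=-P/\Omega^2
\end{equation}
in a parity sector of dimension $d$. Suppose first that $0<W<1$, and let $j$ be an eigenvalue of $L$ in this sector. The expectation value of $F(j)$ in the corresponding eigenvector is negative. At $z=j\pm1$, the spacing of the eigenvalues gives $(z-L)^2\geq1$, so $F(j\pm1)$ is positive definite. The lowest eigenvalue of the Hermitian matrix $F(z)$ thus vanishes in each of the intervals $(j-1,j)$ and $(j,j+1)$.

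These $2d$ intervals are disjoint, and $\det F$ has degree $2d$. All its roots are therefore real. The non-strict case~\eqref{eq:W01} follows by applying this result to $(1-2\epsilon)W+\epsilon$ and letting $\epsilon\to0^+$. This proves the sufficiency in statement (iii).

Necessity follows from the two lowest multipoles. For $\ell=0$,
\begin{equation}\label{eq:P0}
P=\lambda^2+\Omega^2(1-6\mu),
\end{equation}
which has a simple positive root when $r<6m$. Self-gravity cancels the term $q$ in the single-orbit frequency, and we recover the known radial criterion~\cite{Gilbert1954,Gair2001}. The axial dipole has $X=0$ and $P=\lambda^2+\Omega^2w_1$.

For the polar dipole, write $\xi=\alpha n_3+\beta e_3$, where $n_3=\cos\theta$. Since $Xn_3=e_3$ and $Xe_3=-n_3$, the matrix acting on $(\alpha,\beta)$ is
\begin{equation}\label{eq:P1}
P=\begin{pmatrix}\lambda^2-6\mu\Omega^2&-2\Omega\lambda\\
2\Omega\lambda&\lambda^2+\Delta\Omega^2\end{pmatrix}.
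\end{equation}
Its determinant is
\begin{equation}\label{eq:detP1}
\det P=\lambda^4+(4+\Delta-6\mu)\Omega^2\lambda^2-6\mu\Delta\Omega^4.
\end{equation}
When $\Delta>0$, the two roots in $\lambda^2$ have opposite signs. The roots in $\lambda$ are then simple and consist of an imaginary pair and $\pm\sigma$, with $\sigma$ given by Eq.~\eqref{eq:sigma}. This completes statement (iii).

Periapsis precession is retrograde when $q>6\mu$~\cite{Igata2022,Pal2026}, and this implies $\Delta>0$. For $\mu\ll1$,
\begin{equation}\label{eq:weak}
\sigma^2\simeq\frac{6\mu\Delta}{4+\Delta}\,\Omega^2 .
\end{equation}
The ratio $\sigma/\Omega$ vanishes in the Newtonian limit $\mu\to0$, so a Newtonian calculation cannot detect this instability.

The axial quadrupole provides an independent check. In that sector $L^2=1$, and $L$ exchanges the $s=1$ and $s=2$ states. Hence
\begin{equation}
\det F=(z^2+1-w_1)(z^2+1-w_2)-4z^2,
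\end{equation}
which has an imaginary root when $w_2<1<w_1$. For small $\mu$, this is the band identified by Pal. His exact static permeability, Eq.~(13) of Ref.~\cite{Pal2026}, equals $\Delta/(q-6\mu)$ in our notation and vanishes precisely at $w_1=1$.

\section{Exact growing solutions}\label{sec:growth}

A nonreal local frequency does not by itself provide a solution obeying the constraints and boundary conditions. We now construct one. Fix an interior radius $r_1$, at proper distance $x_1$, with $\Delta(r_1)>0$, and work in the axisymmetric polar dipole sector.

\subsection{Construction, constraints, and boundaries}

Choose a smooth function $f(x)$ that vanishes for $x\leq x_1$ and is positive and nondecreasing for $x>x_1$. Replace $\partial_t$ by $\lambda\notin\mathcal S_1$, and add $f(x)n_3$ to the right-hand side of Eq.~\eqref{eq:master}. Eliminating the particle variables gives
\begin{equation}\label{eq:ode}
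\partial_x\hat Y=\mathsf A(\lambda,x)\hat Y+\mathsf B(\lambda,x)f(x).
\end{equation}
The coefficients are smooth in $x$ within each region and holomorphic in $\lambda$, and $\mathsf B=0$ in vacuum. Solve this equation outward, with $\hat Y=0$ for $x\leq x_1$. Let $\hat U(\lambda,x)$ collect $\hat Y$ and the resulting particle variables. For a circle $|\lambda|=R$ enclosing $\mathcal S_1$, define
\begin{equation}\label{eq:contour}
U(t,x)=\frac1{2\pi i}\oint_{|\lambda|=R}e^{\lambda t}\hat U(\lambda,x)\,d\lambda .
\end{equation}

The added term integrates to zero because it is entire in $\lambda$. Thus $U$ is a real solution of the homogeneous equations~\eqref{eq:tangential}, \eqref{eq:field}, and~\eqref{eq:master} for all $t$, smooth within each region. It also obeys Eq.~\eqref{eq:norm}, since $\DD$ is invertible on the contour.

It remains to verify the constraints. Put $\mathcal E_{\alpha\beta}=\delta(G_{\alpha\beta}-8\pi T_{\alpha\beta})$, so that $\mathcal E_{xx}=c$ and $\mathcal E_{xa}=c_a$. Equation~\eqref{eq:field} implies $\mathcal E_{ab}=-c\gamma_{ab}$. Geodesic motion conserves the stress tensor, so the Bianchi identity makes $\mathcal E_{\alpha\beta}$ divergence-free:
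\begin{equation}\label{eq:bianchi}
(\partial_x+2K)c=-\nabla^ac_a,\qquad(\partial_x+K)c_a=\nabla_ac .
\end{equation}
For $\mathcal C=(c,c_a)$ and fixed $t$, define
\begin{equation}
\|\mathcal C\|(x)=\sup_{n\geq0}R^{-n}|\partial_t^n\mathcal C(t,x)|.
\end{equation}
By Eq.~\eqref{eq:contour}, this norm is locally bounded in $x$, and $\|\partial_t\mathcal C\|\leq R\|\mathcal C\|$. Angular derivatives act as finite matrices. Since $\mathcal C$ is continuous and vanishes at $x_1$, Eq.~\eqref{eq:bianchi} gives $\|\mathcal C\|(x)\leq\mathrm{const}\int_{x_1}^x\|\mathcal C\|$ on every bounded interval. Gronwall's inequality yields $\mathcal C=0$. All the linearized Einstein equations therefore hold.

The solution vanishes for $r\leq r_1$, including a neighborhood of the horizon. For $r>\rt$ it is a polar dipole in vacuum and hence pure gauge. Multiply its gauge vector by a smooth function that vanishes near $\rt$ and equals one for $r\geq2\rt$, and subtract the associated perturbation. The solution is unchanged in the matter and now vanishes outside $[r_1,2\rt]$ at all times. In particular, nothing enters from the horizon or from infinity.

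\subsection{Gauge-invariant growth}

Inside the matter, zero is a simple eigenvalue of the background $T^\alpha{}_\beta$, with unit eigencovector $N=dx$. The perturbed eigencovector is $N=dx+\nu_ady^a$, where $T^{ab}\nu_b=-\delta T^{xa}$. Using Eq.~\eqref{eq:dT} and $\xi=\alpha n_3+\beta e_3$, we find
\begin{equation}
\begin{aligned}
\nu_t&=-(\partial_t\alpha-\Omega\beta)\cos\theta,\\
\nu_I&=-(\alpha+\Omega^{-1}\partial_t\beta)\,\partial_I\cos\theta .
\end{aligned}
\end{equation}
To first order, it follows that
\begin{equation}\label{eq:Theta}
\begin{gathered}
N\wedge dN=-\frac{\Theta}{\Omega}\,dx\wedge dt\wedge d\cos\theta,\\
\Theta=(\partial_t^2+\Omega^2)\beta .
\end{gathered}
\end{equation}
This three-form vanishes in the background, so its perturbation is gauge invariant. Because it is built from the stress tensor, it is also unaffected by relabeling the particles.

Fix $0<\sigma_0<\sigma(r_1)$. Choose a closed disk $\mathbb D$ centered at $\sigma(r_1)$ and contained in $\operatorname{Re}\lambda>\sigma_0$. At a given $x$, the function $\hat U$ depends only on the coefficients between $x_1$ and $x$. For $x$ sufficiently close to $x_1$, Eq.~\eqref{eq:detP1} shows that its singularities in $\operatorname{Re}\lambda>0$ lie in the real interval $\mathcal I=\sigma([x_1,x])$, which is interior to $\mathbb D$.

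On $\partial\mathbb D$ the coefficients of Eq.~\eqref{eq:ode} are uniformly bounded for such $x$. Since $f$ is nondecreasing,
\begin{equation}
|\hat Y(\lambda,x)|\leq\mathrm{const}\int_{x_1}^xf
\leq\mathrm{const}\,(x-x_1)f(x).
\end{equation}
The term $K_{ab}u^a\hat p^b$ is a bounded linear function of $\hat Y$ there. Inverting Eq.~\eqref{eq:P1} therefore gives
\begin{equation}
\hat\Theta=f(x)\left[-\frac{2\Omega\lambda(\lambda^2+\Omega^2)}{\det P}+O(x-x_1)\right]
\end{equation}
uniformly on $\partial\mathbb D$. The displayed rational function has exactly one pole in $\mathbb D$, and its residue stays away from zero as $x\to x_1$. For some $\delta>0$, we conclude that
\begin{equation}\label{eq:nonzero}
\oint_{\partial\mathbb D}\hat\Theta(\lambda,x)\,d\lambda\neq0,
\qquad x_1<x<x_1+\delta .
\end{equation}

Suppose that $\Theta(t,x)=O(e^{\sigma_0t})$ at one of these radii. Its Laplace transform $\tilde\Theta$ is then holomorphic for $\operatorname{Re}\lambda>\sigma_0$. For $\operatorname{Re}\lambda>R$, Eq.~\eqref{eq:contour} gives
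\begin{equation}
\tilde\Theta(\lambda)=\frac1{2\pi i}\oint_{|\lambda'|=R}
\frac{\hat\Theta(\lambda')}{\lambda-\lambda'}\,d\lambda' .
\end{equation}
This is the negative-power part of the Laurent series of $\hat\Theta$ in $|\lambda|\geq R$. The difference $\hat\Theta-\tilde\Theta$ thus agrees with an entire function. By analytic continuation, the agreement holds throughout the connected set $\{\operatorname{Re}\lambda>\sigma_0\}\setminus\mathcal I$. The integral in Eq.~\eqref{eq:nonzero} would then vanish, a contradiction. This proves Eq.~\eqref{eq:growth}.

If $r_1<6m(r_1)$, apply the same argument with $\ell=0$, source $f(x)$, and the positive root of Eq.~\eqref{eq:P0}. Differentiating the solution once in time removes any constant mass shift in the outer vacuum. The invariant amplitude is now the areal velocity of a particle shell, $\partial_t[\sqrt B\,\xi+h_{\theta\theta}/(2r)]$. Its leading term has a nonzero residue at that root, which completes statement (i).

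The construction uses the background only for $r\geq r_1$. Statement (i) therefore also applies when $\Mb=0$, with either a regular center or a flat central cavity.

\section{Growth bound for monopole and dipole perturbations}\label{sec:converse}

The instability arises from a continuous spectrum, so excluding normal modes would not suffice for a converse. We instead bound every regular solution with $\ell\leq1$.

Choose $x_0$ in the vacuum gap. By the vacuum result quoted in Sec.~\ref{sec:model}, a gauge transformation makes the perturbation stationary near $x_0$. A second transformation, obtained by radial integration and vanishing at $x_0$, imposes Eq.~\eqref{eq:gauge}. Then $Y(t,x_0)$ is independent of time.

There are no trace-free symmetric tensor harmonics with $\ell\leq1$. Thus $h_{IJ}=\frac12H\gamma_{IJ}$, and $\delta\RR_{IJ}$ is likewise pure trace. Introduce
\begin{equation}
\begin{gathered}
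\mathcal Y=(h_{ab},\Pi_{ab},\partial_tH),\qquad
Z=(\xi,\partial_t\xi,\zeta^a,\bar p_a),\\
\bar p_a=p_a+h_{ab}u^b-\frac{\delta^t_a}{2u^t}h_{bc}u^bu^c .
\end{gathered}
\end{equation}
In this section, $\doteq$ denotes equality up to terms linear in $\mathcal Y$ and $Z$ with no further $t$ or $x$ derivatives.

Write $\psi=\partial_t^2H-2\partial_t\nabla^Ih_{tI}$. Linearizing the Ricci tensor of the product metric $\gamma_{ab}$ gives
\begin{equation}
\delta\RR_{tt}\doteq-\frac\psi2,\quad
\gamma^{IJ}\delta\RR_{IJ}\doteq\frac{\psi}{2A},\quad
\delta\RR_{tI}\doteq0 .
\end{equation}
In the last component, the only term with a time derivative is $-\frac14\nabla_I\partial_tH$. Hence $\delta\RR\doteq\psi/A$. The Gauss constraint~\eqref{eq:gauss} then gives $\psi\doteq0$, so that $\delta\RR_{ab}\doteq0$. Equation~\eqref{eq:zeta} also gives $\tau^{ab}\doteq0$, and Eq.~\eqref{eq:field} reduces to $\partial_xY\doteq0$.

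The time component of Eq.~\eqref{eq:codazzi} supplies the remaining radial derivative:
\begin{equation}
\begin{aligned}
\partial_x\partial_tH={}&2\nabla_I\delta(K^I{}_t)-(1-v^2)b\,\partial_tH\\
&-16\pi\,\delta T_{xt}\doteq0 .
\end{aligned}
\end{equation}
Finally, replacing $p_a$ by $\bar p_a$ removes every time derivative of $h_{ab}$ from Eq.~\eqref{eq:p}. The solution consequently obeys
\begin{equation}\label{eq:goursat}
\partial_x\mathcal Y=\mathsf M_1\mathcal Y+\mathsf M_2Z,\qquad
\partial_tZ=\mathsf MZ+\mathsf M_3\mathcal Y,
\end{equation}
with bounded matrices depending only on $x$, and $\mathsf M_2=0$ in vacuum. The matrix $\mathsf M$ represents the particle equations at $Y=0$. By the elimination in Sec.~\ref{sec:local}, its eigenvalues belong to $\mathcal S_\ell$.

Integrate the first equation from $x_0$ and substitute into the second. In the space of continuous functions on the matter interval, we obtain
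\begin{equation}\label{eq:volterra}
\partial_tZ=(\mathsf M+\mathsf V)Z+Z_0 .
\end{equation}
Here $Z_0$ is independent of time, and $\mathsf V$ is a Volterra integral operator with bounded kernel. For $\lambda\notin\mathcal S_\ell$, the operator $(\lambda-\mathsf M)^{-1}\mathsf V$ is also of this type. Its $n$th power has norm at most $\mathrm{const}^n/n!$, so $\lambda-\mathsf M-\mathsf V$ is invertible. The spectrum of the bounded operator $\mathsf M+\mathsf V$ is therefore contained in $\mathcal S_\ell$.

If $r\geq6m$, the results of Sec.~\ref{sec:local} show that $\operatorname{Re}\lambda\leq\sigma_*$ on $\mathcal S_0\cup\mathcal S_1$. Integrating the resolvent along a contour in $\operatorname{Re}\lambda\leq\sigma_*+\epsilon$ gives
\begin{equation}
\|e^{t(\mathsf M+\mathsf V)}\|\leq C_\epsilon e^{(\sigma_*+\epsilon)t},\qquad t\geq0 .
\end{equation}
Equations~\eqref{eq:volterra} and~\eqref{eq:goursat} transfer this bound to $Z$ and $\mathcal Y$, proving statement (ii). Together with statement (i), it identifies $\sigma_*$ as the optimal growth exponent for $\ell\leq1$.

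\section{Mass limit and the smoothly truncated spike}\label{sec:mass}

\subsection{A limit independent of the profile}

The density bound can be integrated exactly. Since $r\mu'=\mu(q-1)$,
\begin{equation}\label{eq:monotone}
r\frac{d}{dr}\ln\frac{m}{(1-4\mu)^{3/2}}=\frac{\Delta}{1-4\mu}.
\end{equation}
Under Eq.~\eqref{eq:bound}, $m(1-4\mu)^{-3/2}$ is therefore nonincreasing, and $\mu\leq1/6$. A cluster free of exponential growth must satisfy
\begin{equation}\label{eq:ceiling}
\frac{\Mt}{\Mb}\leq
\left(\frac{1-4\Mt/\rt}{1-4\Mb/\ri}\right)^{3/2}<3\sqrt3 .
\end{equation}
Any finite Einstein-cluster halo with at least $4.2$ times the mass of its central hole is thus linearly unstable.

The constant is optimal for perturbations with $\ell\leq1$. Indeed, the profile with $\Delta\equiv0$ and $\ri=6\Mb$ has $q=6\mu/(1+2\mu)<1$, so $\mu$ decreases and Eq.~\eqref{eq:bound} holds. This profile saturates the first inequality in Eq.~\eqref{eq:ceiling}, and $\Mt/\Mb\to3\sqrt3$ as $\rt\to\infty$.

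Starting the integration at any occupied radius gives $\Mt<3\sqrt3\,m(r)$. This is impossible if $m(r)$ tends to zero at the center or inner edge. Every finite Einstein cluster without a central mass is consequently unstable, however dilute it is.

\subsection{Threshold for the tapered power law}

The spike of Ref.~\cite{HZ2026} has an index $0<\gs<3$, an inner edge $\ri=2\kappa\Mb$, and
\begin{equation}\label{eq:spike}
rm'=\Lambda\,y^{3-\gs}\left(1-\frac\eta y\right)^2(1-y)^2,
\end{equation}
where $y=r/\rt$ and $\eta=\ri/\rt$. In the notation of that paper, $\Lambda=\mathcal N_{\mathrm{sp}}\mathcal A_\rho\rt^{3-\gs}$, and its sufficient condition is $\kappa\geq3$ with $\Lambda<\Mb$. The function $y^{4-\gs}(1-y)^2$ attains its maximum $\Phi$ at $y_*$, where
\begin{equation}
y_*=\frac{4-\gs}{6-\gs},\qquad \Phi=y_*^{4-\gs}(1-y_*)^2.
\end{equation}

A sufficient condition for the collective bound~\eqref{eq:bound} is
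\begin{equation}\label{eq:sufficient}
\kappa\geq3,\qquad \Lambda\leq\frac{6\Mb^2}{\Phi\,\rt}.
\end{equation}
To see this, note that it gives $r^2m'\leq6\Mb^2(1-\ri/r)^2$. Integration from $\ri\geq6\Mb$ yields
\begin{equation}
m\leq2\Mb-\frac{6\Mb^2}{r}\leq\frac r6 .
\end{equation}
In particular, $m<\ri$. Since $(1+2a)(1-a)^2\leq1$ for $0\leq a\leq1$, we obtain $r(r+2m)m'\leq6\Mb^2\leq6m^2$, as required. Equation~\eqref{eq:bound} in turn implies $rm'<m$ and $m/r\leq1/6$, which are the inequalities from which Ref.~\cite{HZ2026} derives its admissibility and scalar-stability results.

For the opposite direction, integrating Eq.~\eqref{eq:spike} gives
\begin{equation}\label{eq:beta}
\Me\leq\frac{2\Lambda}{(3-\gs)(4-\gs)(5-\gs)},
\end{equation}
with equality in the limit $\eta\to0$. If $\eta<y_*$, then $r^2m'=\Lambda\rt\Phi(1-\eta/y_*)^2$ at $y=y_*$. The density bound fails there if this value is at least $6\Mt^2$. The spike is therefore unstable whenever $\eta<y_*$ and
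\begin{equation}\label{eq:unstable}
\Me\rt\left(1-\frac{\eta}{y_*}\right)^2\geq c_{\mathrm{sp}}\Mt^2,
\end{equation}
where
\begin{equation}\label{eq:csp}
c_{\mathrm{sp}}=\frac{12}{(3-\gs)(4-\gs)(5-\gs)\,\Phi}.
\end{equation}
As $\rt/\Mb\to\infty$ at fixed $\kappa\geq3$ and $\gs$, the two conditions meet. The threshold mass for the dipole instability is
\begin{equation}\label{eq:critical}
\Me^{\mathrm{crit}}=c_{\mathrm{sp}}\frac{\Mb^2}{\rt}\,[1+o(1)].
\end{equation}
This is smaller than the mass allowed by $\Lambda<\Mb$ by a factor of order $\Mb/\rt$.

\begin{table}[tb]\centering
\caption{Threshold coefficient~\eqref{eq:csp} for the four indices tabulated in Ref.~\cite{HZ2026}.}\label{tab:c}
\begin{tabular}{ccc}\toprule
$\gs$ & $y_*$ & $c_{\mathrm{sp}}$\\\midrule
$3/2$ & $5/9$ & $20.1$\\
$9/4$ & $7/15$ & $44.4$\\
$7/3$ & $5/11$ & $50.7$\\
$5/2$ & $3/7$ & $69.9$\\\bottomrule
\end{tabular}
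\end{table}

Table~\ref{tab:c} lists the coefficient for the examples of Ref.~\cite{HZ2026}. In the units used there, they have $\Mt=1.01$, $\rt=10^4$, $\kappa=3$, and $\Me=0.01(1-\eta^{3-\gs})$. Hence $\eta<6.06\times10^{-4}$ and $\Me>0.0097$. In each case, the left-hand side of Eq.~\eqref{eq:unstable} exceeds $96$ and the right-hand side is below $72$. All four configurations are collectively unstable.

The benchmark with $\gs=7/3$ has $\Lambda\simeq0.015675$~\cite{HZ2026}. At $r=2500$, this gives $rm'\simeq3.48\times10^{-3}$, $\mu\simeq4.0\times10^{-4}$, and $\Delta\simeq10^{-3}$. Equation~\eqref{eq:weak} then yields $\sigma\simeq8\times10^{-4}\,\Omega$. The $e$-folding time is about 200 local orbital periods, or roughly a century for a hole of $4\times10^6$ solar masses.

\section{Conclusions}\label{sec:conclusion}

Stability of the individual orbits does not ensure stability of an Einstein cluster. The collective restoring operator must lie between zero and one, which requires $r\geq6m$ and $m'\leq6m^2/[r(r+2m)]$. These inequalities are necessary and sufficient for the absence of exponential growth in the monopole and dipole, and for real local frequencies in every multipole. Violating the density bound at any radius produces an exact, spatially confined, growing dipole solution.

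The restriction is severe. A stable system must have $\Mt<3\sqrt3\,\Mb$, and an extended tapered spike can carry a mass only of order $\Mb^2/\rt$. Heavier Einstein clusters remain exact equilibria, but they are unstable when their matter consists of the collisionless circular orbits that define them.

Three questions lie beyond these results. For $\ell\geq2$, we have not excluded isolated global modes in clusters that obey the bound, so we do not claim that such clusters are fully stable. The analysis concerns exactly circular background orbits, and a spread in eccentricity may change the threshold. Finally, the linear calculation does not determine the state into which an unstable cluster evolves.

\section*{Data availability}
This work is analytic and involved no simulations or datasets. The quoted numbers are evaluations of the displayed formulas with the parameters of Ref.~\cite{HZ2026}.

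\end{document}
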